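\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{dsfont}
\usepackage{enumerate}
\usepackage{indentfirst}
\usepackage[british]{babel}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\id}{\mathds{1}}
\newcommand{\lh}{\preceq_{\mathrm{h}}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bh}{\mathbf{h}}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\renewcommand{\epsilon}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Distributional Compatibility via the Hahn--Banach Theorem}
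\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Shen, Shen, Wang and Wang proved that, for conditionally atomless probability measures $Q_1,\dots,Q_n$, some random variable has distribution $F_i$ under $Q_i$ for every $i$ if and only if $(F_1,\dots,F_n)$ is below $(Q_1,\dots,Q_n)$ in heterogeneity order. We give a short, self-contained proof of this theorem. A single Hahn--Banach extension, carried out on the given measurable space, produces an increasing family of random thresholds, and the required random variable is the first level at which the threshold reaches an independent uniform variable. The proof uses neither Strassen's theorem nor Blackwell's theorem, and it needs no compactness argument, disintegration or discretization. We then apply the same argument to infinite dominated families and to stochastic processes, and finish with a short derivation of the characterization of almost compatibility.

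\medskip
\textbf{Keywords}: change of measure, compatibility, heterogeneity order, Hahn--Banach theorem.
\end{abstract}

\section{Introduction}

\subsection{The main problem}

Models in statistics and finance often carry several probability measures on one space, and a single random variable then has several distributions. These distributions constrain one another, which raises the following question.

\medskip
(A) For which probability measures $Q_1,\dots,Q_n$ on $(\Omega,\mathcal A)$ and $F_1,\dots,F_n$ on $\R$ can one measurable map $X:\Omega\to\R$ send every $Q_i$ to the corresponding $F_i$?
\medskip

Shen, Shen, Wang and Wang \cite[Theorem 3.17]{SSWW19} answered (A) when the space carries a continuous random variable independent of the densities of $Q_1,\dots,Q_n$. In that case $X$ exists exactly when the density vector of $(F_1,\dots,F_n)$ is smaller in convex order than that of $(Q_1,\dots,Q_n)$. Necessity is Jensen's inequality. For sufficiency, the proofs known to us first invoke a major existence theorem, which supplies a martingale coupling or a Markov kernel, and then convert that object into a random variable on $\Omega$. This suggests a second question.

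\medskip
(B) Can $X$ be obtained directly from the convex order inequalities, without such an existence theorem?
\medskip

We show that it can. To see what is needed, write $Y_i=\dd Q_i/\dd Q$ for a dominating measure $Q$, and let $U$ be uniform on $[0,1]$ and independent of $(Y_1,\dots,Y_n)$ under $Q$. Suppose that we have $[0,1]$-valued functions $G_t$ of $(Y_1,\dots,Y_n)$, increasing in $t$, such that
\[
\E^Q[Y_iG_t]=F_i((-\infty,t])\quad\text{for all $i$ and $t$.}
\]
The event $\{U\le G_t\}$ then has probability $F_i((-\infty,t])$ under each $Q_i$, so that
\[
X=\inf\{r\in\mathbb Q:U\le G_r\}
\]
solves (A). One application of the Hahn--Banach theorem yields all the $G_t$ at once. The complete proof consists of Lemmas \ref{lem:jensen}, \ref{lem:test} and \ref{lem:key} and the verification of the last formula. Section \ref{sec:further} contains consequences and is not needed for it.

\subsection{Relation to earlier proofs}

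The characterization itself is due to \cite{SSWW19}, and our contribution is the proof. We describe the existing routes and the ideas taken from them.

\textbf{Martingale couplings.} The argument in \cite{SSWW19} first shows that the reference measures can be changed (Lemma 3.5 and Proposition 3.14 there). It then takes a coupling from Strassen's theorem \cite{S65}, glues conditional distributions on an auxiliary space, and returns to $\Omega$ by a dyadic construction (Lemma 3.18 there). The last step can be replaced by the transfer theorem \cite[Theorem 6.10]{K02}, as Sinander \cite{Si26} does for the analogous problem with one bounded random variable. This shortens the text, but it still rests on Strassen's theorem and on regular conditional distributions.

\textbf{Comparison of experiments.} If $X$ is allowed to be a Markov kernel, (A) is answered by the Blackwell--Sherman--Stein theorem; see \cite{B51,B53,L64,T91}. The statements for kernels and for maps are set side by side in \cite{WZ22,ZRW23}, and one can pass from the first to the second by sampling from the kernel with $U$. The difficulty then lies in the theorem for kernels, which is usually proved by separating a point from a convex set of decision rules, with a compactness argument to make that set closed. We borrow from this theory our test inequality \eqref{eq:test}, which is Blackwell's comparison of finite decision problems, and the observation that homogeneous test functions do not depend on the reference measure.

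\textbf{Dominated linear functionals.} Closest in method are Strassen \cite[Theorem 1]{S65} and Cartier, Fell and Meyer \cite{CFM64}. The idea of extending a linear functional under an integral of sublinear functionals comes from there. Gover \cite{G25} also uses Hahn--Banach extensions to obtain transport plans for vector measures. In those works the extension has to be represented by a measure, or by a measurable family of measures or functionals. We extend to functions on $\Omega\times\R$ that are simple in the second variable, and we evaluate the extension only on intervals. Each half-line then gives one scalar density $G_t$, and no measure on a product space has to be constructed. The final formula for $X$ is the classical quantile transform.

\subsection{Notation}

We fix a measurable space $(\Omega,\mathcal A)$ and write $\mathcal M_1$ and $\mathcal F$ for the probability measures on $(\Omega,\mathcal A)$ and on the Borel sets of $\R$, respectively. A measure \emph{dominates} a family if each member is absolutely continuous with respect to it. Densities are taken finite and non-negative. When $Q\in\mathcal M_1$ dominates $(Q_1,\dots,Q_n)$ and $F\in\mathcal F$ dominates $(F_1,\dots,F_n)$, we put
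\[
\bY=(Y_1,\dots,Y_n)=\left(\frac{\dd Q_1}{\dd Q},\dots,\frac{\dd Q_n}{\dd Q}\right),\qquad
\bZ=\left(\frac{\dd F_1}{\dd F},\dots,\frac{\dd F_n}{\dd F}\right).
\]
A function is \emph{simple} if it is measurable and has finitely many values.

Apart from basic facts on integration and conditional expectation, the main proof uses two textbook results \cite[Theorems 5.6 and 6.15]{F99}.
\begin{itemize}
\item \emph{The Hahn--Banach theorem.} Let $p$ be a real-valued sublinear functional on a real vector space $V$. A linear functional on a subspace that is bounded above by $p$ there extends to a linear functional $L\le p$ on $V$.
\item \emph{The duality of $L^1$ and $L^\infty$.} Let $\Lambda$ be a linear functional on the integrable random variables of a probability space $(\Omega,\G,Q)$, with $|\Lambda(\xi)|\le\E^Q|\xi|$. Then there is a bounded $\G$-measurable $G$ such that $\Lambda(\xi)=\E^Q[\xi G]$ for all $\xi$.
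\end{itemize}

\section{Compatibility and two necessary conditions}\label{sec:nec}

We begin with the two notions to be compared, both from \cite{SSWW19}. Let $(Q_1,\dots,Q_n)\in\mathcal M_1^n$ and $(F_1,\dots,F_n)\in\mathcal F^n$.

\begin{defn}
The tuples $(Q_1,\dots,Q_n)$ and $(F_1,\dots,F_n)$ are \emph{compatible} if some measurable $X:\Omega\to\R$ satisfies $Q_i\circ X^{-1}=F_i$ for all $i$.
\end{defn}

\begin{defn}[Heterogeneity order]
We write $(F_1,\dots,F_n)\lh(Q_1,\dots,Q_n)$ if, for some dominating $F\in\mathcal F$ and $Q\in\mathcal M_1$,
\begin{equation}\label{eq:cx}
\int\phi(\bZ)\,\dd F\le\E^Q[\phi(\bY)]\quad\text{for all convex }\phi:\R^n\to\R.
\end{equation}
\end{defn}

The first lemma is the easy half of the characterization, proved as in \cite{SSWW19}.

\begin{lem}\label{lem:jensen}
If the two tuples are compatible, then for every dominating $Q$ there is a dominating $F$ for which \eqref{eq:cx} holds.
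\end{lem}

\begin{proof}
Let $X$ send each $Q_i$ to $F_i$, and put $F=Q\circ X^{-1}$. Choose measurable functions $z_i$ with $z_i(X)=\E^Q[Y_i\mid X]$. For every Borel set $B$,
\[
\int_B z_i\,\dd F=\E^Q[Y_i\id_{\{X\in B\}}]=F_i(B).
\]
Thus $F$ dominates $(F_1,\dots,F_n)$ and $\bZ(X)=\E^Q[\bY\mid X]$. The conditional Jensen inequality gives \eqref{eq:cx}.
\end{proof}

For the converse we shall need \eqref{eq:cx} only for maxima of finitely many linear functions. For a simple function $\bh=(h_1,\dots,h_n):\R\to\R^n$, consider the inequality
\begin{equation}\label{eq:test}
\sum_{i=1}^n\int h_i\,\dd F_i\le\E^Q\Big[\max_{x\in\R}\bh(x)\cdot\bY\Big].
\end{equation}

\begin{lem}\label{lem:test}
The right side of \eqref{eq:test} is the same for all dominating $Q$. If $(F_1,\dots,F_n)\lh(Q_1,\dots,Q_n)$, then \eqref{eq:test} holds for all simple $\bh$.
\end{lem}

\begin{proof}
The function $\phi(\mathbf y)=\max_x\bh(x)\cdot\mathbf y$ is convex, and $\phi(c\mathbf y)=c\phi(\mathbf y)$ for $c\ge0$. Let $R=\frac1n\sum_iQ_i$ and $\mathbf W=(\dd Q_1/\dd R,\dots,\dd Q_n/\dd R)$. For any dominating $Q$ we have $\bY=(\dd R/\dd Q)\mathbf W$ almost surely under $Q$. Hence $\E^Q[\phi(\bY)]=\E^R[\phi(\mathbf W)]$, which proves the first statement. For the second, take $F$ and $Q$ as in \eqref{eq:cx}. Then
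\[
\sum_{i=1}^n\int h_i\,\dd F_i=\int\bh\cdot\bZ\,\dd F\le\int\phi(\bZ)\,\dd F\le\E^Q[\phi(\bY)].\qedhere
\]
\end{proof}

\section{Characterizing compatibility via a linear extension}\label{sec:main}

The necessary conditions above are not sufficient on every space, even if all $Q_i$ are atomless \cite[Example 3.8]{SSWW19}. The following assumption, also from \cite{SSWW19}, supplies the missing randomness.

\begin{defn}\label{def:atomless}
The tuple $(Q_1,\dots,Q_n)$ is \emph{conditionally atomless} if, under some dominating $Q\in\mathcal M_1$, there is a random variable $U$ on $(\Omega,\mathcal A)$ that has a continuous distribution function and is independent of $\bY$.
\end{defn}

The equivalence of (i) and (ii) below is Theorem 3.17 of \cite{SSWW19}.

\begin{theorem}\label{th:main}
For a conditionally atomless $(Q_1,\dots,Q_n)\in\mathcal M_1^n$ and any $(F_1,\dots,F_n)\in\mathcal F^n$, the following are equivalent:
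\begin{enumerate}[(i)]
\item $(Q_1,\dots,Q_n)$ and $(F_1,\dots,F_n)$ are compatible.
\item $(F_1,\dots,F_n)\lh(Q_1,\dots,Q_n)$.
\item Inequality \eqref{eq:test} holds for all simple $\bh:\R\to\R^n$.
\end{enumerate}
\end{theorem}

The next lemma constructs the thresholds announced in the introduction. If $X$ existed, then $f\mapsto\int f(\omega,X(\omega))\,Q(\dd\omega)$ would be a linear functional bounded above by the expected maximum of $f$ over its second argument. We obtain such a functional first, and recover $X$ from it afterwards.

\begin{lem}\label{lem:key}
Let $Q$ dominate $(Q_1,\dots,Q_n)$, let $\G=\sigma(\bY)$, and assume \eqref{eq:test} for all simple $\bh$. There are $\G$-measurable random variables $G_t$, $t\in\R$, such that
\begin{enumerate}[(a)]
\item $0\le G_s\le G_t\le1$ almost surely under $Q$, for each pair $s<t$;
\item $\E^Q[Y_iG_t]=F_i((-\infty,t])$ for all $i$ and $t$.
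\end{enumerate}
\end{lem}

\begin{proof}
Let $V$ be the linear span of the functions
\[
(\xi\otimes\id_B)(\omega,x)=\xi(\omega)\id_B(x)
\]
on $\Omega\times\R$, where $\xi$ is $\G$-measurable and $Q$-integrable and $B$ is Borel. For $f\in V$, the sections $f(\cdot,x)$, $x\in\R$, form a finite set of integrable random variables. Therefore
\[
p(f)=\E^Q\Big[\max_{x\in\R}f(\cdot,x)\Big]
\]
is a real-valued sublinear functional on $V$. The functions $f_{\bh}(\omega,x)=\bh(x)\cdot\bY(\omega)$, with $\bh$ simple, form a subspace of $V$. On it, set
\[
L(f_{\bh})=\sum_{i=1}^n\int h_i\,\dd F_i.
\]
This is well defined, because if $f_{\bh}=0$, then \eqref{eq:test} for $\bh$ and $-\bh$ shows that the sum is zero. Inequality \eqref{eq:test} now reads $L(f_{\bh})\le p(f_{\bh})$, so $L$ extends to a linear functional $L\le p$ on $V$ by the Hahn--Banach theorem.

Applying $L\le p$ to $\pm\xi\otimes\id_B$ gives
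\begin{equation}\label{eq:bound}
-\E^Q[\xi^-]\le L(\xi\otimes\id_B)\le\E^Q[\xi^+].
\end{equation}
By the duality of $L^1$ and $L^\infty$, for each $t$ there is a bounded $\G$-measurable $G_t$ with
\[
L(\xi\otimes\id_{(-\infty,t]})=\E^Q[\xi G_t]\quad\text{for all }\xi.
\]
Taking $\xi=Y_i$ gives (b). For $A\in\G$ and $s<t$, \eqref{eq:bound} with $\xi=\id_A$ gives
\[
0\le\E^Q[\id_AG_t]\le Q(A)\quad\text{and}\quad
\E^Q[\id_A(G_t-G_s)]=L(\id_A\otimes\id_{(s,t]})\ge0.
\]
Since $A\in\G$ is arbitrary, (a) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Lemmas \ref{lem:jensen} and \ref{lem:test} give (i)$\Rightarrow$(ii) and (ii)$\Rightarrow$(iii).

(iii)$\Rightarrow$(i): Take $Q$ and $U$ from Definition \ref{def:atomless}. After composing $U$ with its distribution function, we may assume that it is uniform on $[0,1]$ under $Q$. With $G_t$ from Lemma \ref{lem:key}, define
\[
X=\inf\{r\in\mathbb Q:U\le G_r\}\in[-\infty,\infty].
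\]
For $t\in\R$, the set $\{X<t\}$ is the union of the events $\{U\le G_r\}$ over rational $r<t$, so $X$ is measurable. Since $U$ is independent of $\G$,
\[
Q_i(U\le G_r)=\E^Q[Y_i\id_{\{U\le G_r\}}]=\E^Q[Y_iG_r]=F_i((-\infty,r]).
\]
By (a), these countably many events increase with $r$ outside a single $Q$-null set, which is also $Q_i$-null. Letting $r\uparrow t$, we obtain
\[
Q_i(X<t)=F_i((-\infty,t))\quad\text{for all $i$ and $t$.}
\]
Letting $t\to\pm\infty$ shows that $X$ is finite almost surely under each $Q_i$. Redefine $X$ to be $0$ where it is infinite. Then $Q_i\circ X^{-1}=F_i$ for all $i$.
\end{proof}

\begin{rem}
We never had to show that $B\mapsto L(\xi\otimes\id_B)$ is countably additive, or that $t\mapsto G_t$ is a distribution function. The only limits taken are those of the prescribed measures $F_i$. This is why the proof needs no compactness or tightness.
\end{rem}

On an arbitrary space, the theorem applies once a uniform variable is added. Write $\lambda$ for Lebesgue measure on $[0,1]$.

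\begin{cor}\label{cor:product}
For any $(Q_1,\dots,Q_n)\in\mathcal M_1^n$ and $(F_1,\dots,F_n)\in\mathcal F^n$, each of (ii) and (iii) in Theorem \ref{th:main} is equivalent to compatibility of $(Q_1\otimes\lambda,\dots,Q_n\otimes\lambda)$ and $(F_1,\dots,F_n)$.
\end{cor}

\begin{proof}
Let $Q$ be any dominating measure. The densities of the $Q_i\otimes\lambda$ with respect to $Q\otimes\lambda$ form the vector $(\omega,u)\mapsto\bY(\omega)$. It has the same law as $\bY$ under $Q$ and is independent of the coordinate $u$. Hence (iii) implies compatibility on the product, by Theorem \ref{th:main}. Compatibility on the product implies (ii), by Lemma \ref{lem:jensen} with the reference measure $Q\otimes\lambda$. Finally, (ii) implies (iii) by Lemma \ref{lem:test}.
\end{proof}

\begin{rem}
Corollary \ref{cor:product} is the Blackwell--Sherman--Stein theorem for this setting. Since $Q$ was arbitrary, its proof also shows that any dominating $Q$ can be used in the definition of $\lh$, which is the main point of \cite[Lemma 3.5]{SSWW19}. Both facts are inputs to the earlier routes and consequences of the present one.
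\end{rem}

\section{Further forms of compatibility}\label{sec:further}

\subsection{Infinite families and stochastic processes}

The definitions and proofs of Section \ref{sec:nec} remain valid when $\R$ is replaced by any measurable target space, and those of Section \ref{sec:main} do not depend on the number of measures. This leads to the following extension.

\begin{theorem}\label{th:general}
Let $(Q_i)_{i\in\J}\subseteq\mathcal M_1$ be a family dominated by $Q\in\mathcal M_1$. Suppose that, under $Q$, some continuously distributed random variable is independent of $\G=\sigma(\dd Q_i/\dd Q:i\in\J)$. Let $(F_i)_{i\in\J}$ be Borel probability measures on a Polish space $E$. There is a measurable $X:\Omega\to E$ with $Q_i\circ X^{-1}=F_i$ for all $i\in\J$ if and only if $(F_i)_{i\in K}\lh(Q_i)_{i\in K}$ for every non-empty finite $K\subseteq\J$.
\end{theorem}

\begin{proof}
\underline{Necessity.} Apply Lemma \ref{lem:jensen} to each finite subfamily.

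\underline{Sufficiency.} There is a Borel isomorphism $\iota$ from $E$ onto a Borel set $S\subseteq\R$ \cite[Theorem 15.6]{Ke95}. Put $F_i'=F_i\circ\iota^{-1}$ and $Y_i=\dd Q_i/\dd Q$. Let $(h_i)_{i\in\J}$ be simple functions on $\R$, all but finitely many of them zero. Lemma \ref{lem:test}, applied to the functions $h_i\circ\iota$, gives
\[
\sum_i\int h_i\,\dd F_i'\le\E^Q\Big[\max_{x\in S}\sum_ih_i(x)Y_i\Big]\le\E^Q\Big[\max_{x\in\R}\sum_ih_i(x)Y_i\Big].
\]
The proofs of Lemma \ref{lem:key} and of (iii)$\Rightarrow$(i) apply word for word with these families as $\bh$ and with the present $\G$. They give a random variable $X'$ with distribution $F_i'$ under $Q_i$ for every $i\in\J$. The event $\{X'\in S\}$ has probability one under each $Q_i$. Let $X=\iota^{-1}(X')$ on this event, and let $X$ be a fixed point of $E$ elsewhere.
\end{proof}

Taking $\J$ finite and $E$ the Skorokhod space of c\`adl\`ag paths on a closed interval, we recover the result for stochastic processes in \cite[Theorem 4.3]{SSWW19}.

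\subsection{Almost compatibility}

Following \cite{SSWW19}, call the two tuples \emph{almost compatible} if, for every $\epsilon>0$, some random variable has distributions $F_{i,\epsilon}\ll F_i$ under $Q_i$ whose Kullback--Leibler divergences satisfy $D_{\mathrm{KL}}(F_{i,\epsilon}\Vert F_i)<\epsilon$ for all $i$. The next result is \cite[Theorem 3.10]{SSWW19}. It is proved there by a separate construction, and we deduce it from Corollary \ref{cor:product}.

\begin{theorem}
If $Q_1,\dots,Q_n$ are atomless, then $(Q_1,\dots,Q_n)$ and $(F_1,\dots,F_n)$ are almost compatible if and only if $(F_1,\dots,F_n)\lh(Q_1,\dots,Q_n)$.
\end{theorem}

\begin{proof}
Let $Q=\frac1n\sum_iQ_i$, which is atomless.

\underline{Necessity.} By Lemmas \ref{lem:jensen} and \ref{lem:test}, each tuple $(F_{1,\epsilon},\dots,F_{n,\epsilon})$ satisfies \eqref{eq:test}. By Pinsker's inequality, $F_{i,\epsilon}\to F_i$ in total variation as $\epsilon\to0$. Hence $(F_1,\dots,F_n)$ satisfies \eqref{eq:test}, and Corollary \ref{cor:product} gives the order.

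\underline{Sufficiency.} Corollary \ref{cor:product} provides $\widetilde X$ on $\Omega\times[0,1]$ with distribution $F_i$ under $Q_i\otimes\lambda$. Fix $0<\delta<\epsilon$. Partition $\Omega$ into countably many measurable cells $C$, with constants $y_{C,i}\ge0$ such that
\[
y_{C,i}\le Y_i\le e^\delta y_{C,i}\quad\text{on $C$, for all $i$.}
\]
To do so, classify each $Y_i$ according to the partition of $[0,\infty)$ into $\{0\}$ and the intervals $[e^{k\delta},e^{(k+1)\delta})$, $k\in\mathbb Z$. An atomless probability space carries a random variable with any given distribution. We can therefore define $X$ cell by cell, with $X=0$ on null cells, so that for all Borel $B$,
\[
Q(C\cap\{X\in B\})=(Q\otimes\lambda)\big((C\times[0,1])\cap\{\widetilde X\in B\}\big).
\]
Put $s_i(B)=\sum_Cy_{C,i}\,Q(C\cap\{X\in B\})$. Both $Q_i(X\in B)$ and $F_i(B)$ lie between $s_i(B)$ and $e^\delta s_i(B)$. Thus $Q_i\circ X^{-1}\le e^\delta F_i$, which gives absolute continuity and $D_{\mathrm{KL}}(Q_i\circ X^{-1}\Vert F_i)\le\delta<\epsilon$.
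\end{proof}

\end{document}
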